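\documentclass[11pt]{amsart}

\usepackage{amscd,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}

\begin{document}
\title[Tight closure of parameter ideals via Koszul cohomology]
{Tight closure of parameter ideals in $F$-injective local rings via Koszul cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\fm,k)$ be an $F$-injective, equidimensional, excellent local ring whose punctured spectrum is $F$-rational. We give a short proof of Quy's theorem that $\ell_R(\fq^*/\fq)$ takes the same value for all parameter ideals $\fq$. The proof is a single induction on the length of a Koszul complex.
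\end{abstract}

\maketitle

\section{Introduction}

In what follows $(R,\fm,k)$ is a Noetherian local ring of dimension $d$, and a parameter ideal is an ideal $\fq$ generated by a full system of parameters. The difference $\ell_R(R/\fq)-e(\fq)$ between colength and multiplicity singles out three classes of rings. As $\fq$ varies, it is zero for Cohen-Macaulay rings, constant for {\it Buchsbaum} rings, and bounded for {\it generalized Cohen-Macaulay} rings (cf. \cite{SV86}).\\

Now let $R$ be excellent and equidimensional of characteristic $p>0$. The tight closure $\fq^*$ of Hochster and Huneke \cite{HH90} gives a parallel invariant $\ell_R(\fq^*/\fq)$. It is identically zero exactly when $R$ is $F$-rational, and by Goto and Nakamura \cite{GN02} it is bounded exactly when $R$ is $F$-rational on the punctured spectrum. On the classical side, Ma \cite{M15} proved that $F$-injectivity turns ``bounded'' into ``constant''. Quy \cite{Q18} proved the same for tight closure. Our purpose is to give a simpler proof of his theorem, which we state together with the value of the constant.

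\begin{maintheorem}[Quy]
Let $(R,\fm,k)$ be an equidimensional excellent local ring of dimension $d$ and characteristic $p>0$. Assume that $R$ is $F$-injective and that $R_\fp$ is $F$-rational for every prime $\fp\neq\fm$. Then every parameter ideal $\fq$ satisfies
$$\ell_R(\fq^*/\fq)=\sum_{i=0}^{d-1}\binom{d}{i}\ell_R(H^i_\fm(R))+\ell_R(0^*_{H^d_\fm(R)}).$$
In particular, this length is the same for all $\fq$.
\end{maintheorem}

The proof in \cite{Q18} treats $F$-finite rings first, using Ma's theorem, the Buchsbaum modules $F^e_*(R)$ and $F^e_*(R)/R$, and a length formula for limit closure. It reaches excellent rings through the $\Gamma$-construction. The closest later work is that of Ma and Quy \cite[Section 4]{MQ22}, who obtain the length formula for every $\fq$ inside the parameter test ideal by studying relative tight closure in the local cohomology of the rings $R/(x_1,\ldots,x_i)$. To recover the Main Theorem from this, one must also know that the parameter test ideal contains $\fm$. That is a separate step, which rests on Ma's theorem that parameter ideals are Frobenius closed in this setting \cite{M15}. Alternatively, one can combine the main theorem of \cite{MQ22} with a theorem of Bhatt, Ma and Schwede \cite[Theorem 3.6]{BMS18}, which is proved in the derived category of the perfection of $R$.

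Our argument needs none of these results. We adjoin the parameters one at a time to a Koszul complex, and keep track of two properties of its cohomology: Frobenius is injective on it, and $\fm$ kills it. Adjoining an element preserves injectivity, and gives cohomology killed by $\fm^2$. Since $p\ge2$, injectivity brings $\fm^2$ back to $\fm$, and the induction continues. The only fact about tight closure that we quote in the proof is the finiteness theorem of Goto and Nakamura, on which the earlier proofs also depend. The ring is never changed, and Ma's theorem comes out as a by-product.

Two ingredients are borrowed. The truncated \v{C}ech complex of Section 4 is the tight closure truncation of \cite{BMS18}. Comparing a sequence with its $p$-th power, one element at a time, is the method of relative Frobenius actions of Polstra and Quy \cite{PQ19}, as used in \cite{Q19,MQ22,HQ23}. The simplification comes from proving injectivity and annihilation together, and from doing so in Koszul cohomology, where nothing has to be assumed about the sequence.\\

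Section 2 fixes notation. Section 3 contains the induction, and Section 4 deduces the Main Theorem from it. We close with a question in Section 5.

\section{Preliminary}

\subsection{Koszul cohomology of a complex}
All complexes are bounded cochain complexes of $R$-modules. For a sequence $\ux=x_1,\ldots,x_n$ in $R$ we write $\ux^t=x_1^t,\ldots,x_n^t$.

\begin{definition}
For a complex $D$, let $K(\ux;D)$ be the tensor product of $D$ with the cohomological Koszul complex on $\ux$. Its term of degree $j$ is $\bigoplus_{I\subseteq\{1,\ldots,n\}}u_I\otimes D^{j-|I|}$, where the $u_I$ are the standard basis of the exterior algebra of $R^n$, and
$$\partial(u_I\otimes z)=\sum_{i=1}^n(u_i\wedge u_I)\otimes x_iz+(-1)^{|I|}u_I\otimes\partial z .$$
Its cohomology is denoted by $H^j(\ux;D)$. Thus $H^n(\ux;R)=R/(\ux)$, and $H^j(\ux;D)=H^j(D)$ when $n=0$.
\end{definition}

\begin{remark}\label{koszul}
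We use four standard facts.
\begin{enumerate}
\item The functor $K(\ux;-)$ is exact. So a short exact sequence of complexes gives a long exact sequence of Koszul cohomology.

\item Let $n>0$ and $\uy=x_2,\ldots,x_n$. The summands with $1\in I$ form a subcomplex $K(\uy;D)[-1]$ with quotient $K(\uy;D)$. This gives the exact sequence
$$H^{j-1}(\uy;D)\xrightarrow{x_1}H^{j-1}(\uy;D)\to H^j(\ux;D)\to H^j(\uy;D)\xrightarrow{x_1}H^j(\uy;D).$$

\item Projection to the summand $I=\emptyset$ gives maps $H^j(\ux;D)\to H^j(D)$, natural in $D$. If $D$ is a single module $W$ placed in degree $d$, then $H^j(\ux;D)=0$ for $j<d$, and $H^d(\ux;D)=0:_W(\ux)$ injects into $W$.

\item Let $\ux$ be a system of parameters, and let
$$C:\quad 0\to R\to\bigoplus_iR_{x_i}\to\cdots\to R_{x_1\cdots x_d}\to0$$
be its \v{C}ech complex, so that $H^i(C)=H^i_\fm(R)$. The projection $C\to C^0=R$ induces $H^j(\ux^t;C)\cong H^j(\ux^t;R)$ for all $j$ and all $t\ge1$. Indeed, each term of its kernel is a direct sum of modules on each of which some $x_i$ is invertible, and such modules have no Koszul cohomology on $\ux^t$.
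\end{enumerate}
\end{remark}

\subsection{Frobenius actions and tight closure}
From now on $R$ has characteristic $p>0$.

\begin{definition}
A {\it Frobenius action} on a complex $D$ is a family of additive maps $F:D^j\to D^j$ that commute with $\partial$ and satisfy $F(rz)=r^pF(z)$ for all $r\in R$.
\end{definition}

Taking $p$-th powers is a Frobenius action on $R$ and on the \v{C}ech complex. The ring $R$ is {\it $F$-injective} if the induced map $F$ on $H^i_\fm(R)$ is injective for all $i$.

Given a Frobenius action on $D$, the rule $u_I\otimes z\mapsto u_I\otimes F(z)$ is an additive chain map $K(\ux;D)\to K(\ux^p;D)$. It induces
$$F:H^j(\ux;D)\longrightarrow H^j(\ux^p;D),\qquad F(r\eta)=r^pF(\eta).$$
Since $F$ acts summand by summand, it commutes with the maps in Remark \ref{koszul} (2)--(4). On $H^n(\ux;R)$ it is the map $a+(\ux)\mapsto a^p+(\ux^p)$.

\begin{definition}[\cite{HH90}]
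Let $R^\circ$ be the set of elements that lie in no minimal prime, and let $\fq^{[p^e]}=(\ux^{p^e})$ for a parameter ideal $\fq=(\ux)$. The {\it tight closures} of $\fq$ and of zero in $H^d_\fm(R)$ are
\begin{align*}
\fq^*&=\{a\in R\mid ba^{p^e}\in\fq^{[p^e]}\text{ for some }b\in R^\circ\text{ and all }e\gg0\},\\
0^*_{H^d_\fm(R)}&=\{\eta\in H^d_\fm(R)\mid bF^e(\eta)=0\text{ for some }b\in R^\circ\text{ and all }e\gg0\}.
\end{align*}
The ring is {\it $F$-rational} if $\fq^*=\fq$ for every parameter ideal $\fq$.
\end{definition}

By its definition, $0^*_{H^d_\fm(R)}$ is a submodule that $F$ maps into itself. Excellence, equidimensionality and the hypothesis on the punctured spectrum enter our proof only through the next statement.

\begin{theorem}[Goto--Nakamura {\cite[Theorem 1.1]{GN02}}]\label{finite}
Let $R$ be an equidimensional excellent local ring of characteristic $p>0$ such that $R_\fp$ is $F$-rational for all primes $\fp\ne\fm$. Then $0^*_{H^d_\fm(R)}$ and the modules $H^i_\fm(R)$ with $i<d$ have finite length.
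\end{theorem}

\begin{example}
This finiteness does not by itself make $\ell_R(\fq^*/\fq)$ constant. Theorem \ref{finite} applies to $R=k[[t^2,t^5]]$, where $(x)^*=xk[[t]]\cap R$ for $x\neq0$. The length is $1$ for $\fq=(t^2)$ and $2$ for $\fq=(t^4)$.
\end{example}

\section{Proof of a length formula for complexes}

In this section $R$ is any Noetherian local ring of characteristic $p>0$.

\begin{theorem}\label{key}
Let $D$ be a complex with a Frobenius action. Suppose that every $H^j(D)$ has finite length and that $F$ is injective on it. Then for every sequence $\ux=x_1,\ldots,x_n$ in $\fm$ and every $j$:
\begin{enumerate}
\item $F:H^j(\ux;D)\to H^j(\ux^p;D)$ is injective;
\item $\fm H^j(\ux;D)=0$;
\item $\ell_R(H^j(\ux;D))=\sum_{i=0}^n\binom{n}{i}\ell_R(H^{j-i}(D))$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$, treating all sequences of length $n$ at once. For $n=0$ only (2) needs proof. If $r\in\fm$ and $\eta\in H^j(D)$, then $F^e(r\eta)=r^{p^e}F^e(\eta)=0$ for $e\gg0$, since $H^j(D)$ has finite length. Hence $r\eta=0$.

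Let $n>0$ and $\uy=x_2,\ldots,x_n$. By (2) for $\uy$ and for $\uy^p$, the multiplications by $x_1$ and by $x_1^p$ in Remark \ref{koszul} (2) are zero. So we have a commutative diagram with exact rows
$$
\begin{CD}
0 @>>> H^{j-1}(\uy;D) @>>> H^j(\ux;D) @>>> H^j(\uy;D) @>>> 0\\
@. @VFVV @VFVV @VFVV\\
0 @>>> H^{j-1}(\uy^p;D) @>>> H^j(\ux^p;D) @>>> H^j(\uy^p;D) @>>> 0.
\end{CD}
$$
The outer vertical maps are injective, hence so is the middle one. This is (1). The ends of the bottom row are killed by $\fm$, so its middle term is killed by $\fm^2$. For $r\in\fm$ and $\eta\in H^j(\ux;D)$ we therefore get $F(r\eta)=r^pF(\eta)=0$, and $r\eta=0$ by (1). This is (2). Finally, (3) follows from the top row and Pascal's rule.
\end{proof}

\begin{remark}
The hypotheses on $D$ are those of \cite[Lemma 3.3]{BMS18}, where perfect rings are used to show that $D$ comes from the derived category of $k$. That conclusion implies (2) and (3). The proof above bypasses it.
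\end{remark}

\section{Proof of the main theorem}

Assume $d>0$. Fix a parameter ideal $\fq=(\ux)$, and let $C$ be the \v{C}ech complex on $\ux$. For each $e\ge0$, Remark \ref{koszul} (4) and (3) give an $R$-linear map
$$\varphi_e:R/\fq^{[p^e]}\cong H^d(\ux^{p^e};C)\longrightarrow H^d(C)=H^d_\fm(R).$$
Both steps commute with Frobenius. Writing elements of $R$ for their residue classes, we thus have
\begin{equation}\label{compatible}
\varphi_e(a^{p^e})=F^e(\varphi_0(a))\quad\text{for all }a\in R.
\end{equation}

Let $N$ be a submodule of $H^d_\fm(R)$ with $F(N)\subseteq N$. Let $D\subseteq C$ be the subcomplex obtained by replacing the last term $C^d$ with the preimage of $N$ under $C^d\to H^d_\fm(R)$. The Frobenius action of $C$ restricts to $D$, and
$$H^i(D)=H^i_\fm(R)\ \text{ for }i<d,\qquad H^d(D)=N,$$
with their usual Frobenius actions.

\begin{lemma}\label{top}
For every $e\ge0$ we have $H^d(\ux^{p^e};D)\cong\varphi_e^{-1}(N)$.
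\end{lemma}

\begin{proof}
The complex $C/D$ is the module $W=H^d_\fm(R)/N$ placed in degree $d$. By Remark \ref{koszul} (1) and (3), the sequence
$$0\to H^d(\ux^{p^e};D)\to H^d(\ux^{p^e};C)\to W$$
is exact. By naturality, its last map is $\varphi_e$ followed by the projection onto $W$.
\end{proof}

\begin{proof}[Proof of the main theorem]
If $d=0$, then Frobenius is injective on $R=H^0_\fm(R)$, so $R$ is a field and both sides are zero. Let $d>0$ and take $N=0^*_{H^d_\fm(R)}$ above. By Theorem \ref{finite} and $F$-injectivity, Theorem \ref{key} applies to $D$. Together with Lemma \ref{top}, it shows that $\fm$ kills $\varphi_e^{-1}(N)$ for all $e$, and that
$$\ell_R(\varphi_0^{-1}(N))=\sum_{i=0}^{d-1}\binom{d}{i}\ell_R(H^i_\fm(R))+\ell_R(N).$$
It remains to check that $\varphi_0^{-1}(N)=\fq^*/\fq$.

Let $a\in\fq^*$, say $ba^{p^e}\in\fq^{[p^e]}$ for all $e\gg0$ with $b\in R^\circ$. By \eqref{compatible}, $bF^e(\varphi_0(a))=\varphi_e(ba^{p^e})=0$ for all $e\gg0$. Hence $\varphi_0(a)\in N$.

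Conversely, let $\varphi_0(a)\in N$. Then $\varphi_e(a^{p^e})=F^e(\varphi_0(a))\in N$ for all $e$. Since $\fm$ kills $\varphi_e^{-1}(N)$, we get $\fm a^{p^e}\subseteq\fq^{[p^e]}$ for all $e$. As $d>0$, prime avoidance gives an element of $\fm\cap R^\circ$. Hence $a\in\fq^*$.
\end{proof}

\begin{remark}\label{ma}
The choice $N=0$ recovers Ma's theorem \cite{M15}. Let $R$ be $F$-injective with $d>0$, and assume only that $H^i_\fm(R)$ has finite length for $i<d$. Theorem \ref{key} again applies to $D$. For $j<d$, Remark \ref{koszul} (1), (3) and (4) give $H^j(\ux;D)\cong H^j(\ux;R)$, so the length of $H^j(\ux;R)$ does not depend on $\ux$. Serre's formula $e(\fq)=\sum_{j=0}^d(-1)^{d-j}\ell_R(H^j(\ux;R))$ (cf. \cite[Theorem 4.7.6]{BH98}) now shows that $R$ is Buchsbaum.

Next suppose that $a^p\in\fq^{[p]}$. Then $\varphi_0(a)=0$ by \eqref{compatible} and $F$-injectivity. So the class of $a$ lies in $\varphi_0^{-1}(0)\cong H^d(\ux;D)$, where $F$ is injective, and therefore $a\in\fq$. As this holds for all parameter ideals, they are all Frobenius closed.
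\end{remark}

\section{Open Questions}

Theorem \ref{key} and Remark \ref{ma} show that, in an $F$-injective generalized Cohen-Macaulay ring, the map $F:H^j(\ux;R)\to H^j(\ux^p;R)$ is injective for every $j$ and every system of parameters $\ux$. The case $j=d$ says that parameter ideals are Frobenius closed. This fails for some $F$-injective rings \cite{QS17}, so the finite length hypothesis cannot be dropped from Theorem \ref{key} (1). We do not know whether the case $j=d$ always controls the others.

\begin{question}
Let $R$ be a local ring of characteristic $p>0$ in which all parameter ideals are Frobenius closed. Must $F:H^j(\ux;R)\to H^j(\ux^p;R)$ be injective for all $j$ and all systems of parameters $\ux$?
\end{question}

\end{document}
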